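\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\renewcommand{\O}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\widetilde{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}{Remark}
\newtheorem*{def-non}{Definition}

\begin{document}

\title{On common neighbours in the Saxl graphs of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Saxl graph of a permutation group $G \leqs {\rm Sym}(\O)$ of base size two has vertex set $\O$, and its edges are the bases of size two. Burness and Giudici conjectured that any two vertices have a common neighbour if $G$ is primitive. This is false in general, but it remains open for almost simple groups. We prove the conjecture for all subspace actions of classical groups over sufficiently large fields of odd order, and we determine which of these actions have base size two. We also prove it for several families of symplectic and orthogonal groups, in every rank and over every field of odd order $q \geqs 13$. In these actions the proportion of pairs that are bases can be exponentially small in the rank. Our main tool is a simultaneous triangular form for pairs of involutions.
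\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G \leqs {\rm Sym}(\O)$ be a finite transitive group with point stabilizer $H$. A base for $G$ is a set of points fixed pointwise only by the identity, and $b(G)$ denotes the smallest size of a base. For groups with $b(G)=2$, Burness and Giudici \cite{BG} introduced the \emph{Saxl graph} $\Sigma(G)$, in which two points of $\O$ are adjacent when they form a base. They conjectured that any two vertices of $\Sigma(G)$ have a common neighbour whenever $G$ is primitive. Equivalently, for each $x \in G$ there should exist $y \in G$ with $H \cap H^y = H^x \cap H^y = 1$.

Rizzoli and Thomas \cite{RT} have recently found counterexamples of affine, product and twisted wreath type. Their searches revealed no almost simple counterexample of degree at most $10^8$, and they conjecture that there is none at all \cite[Conjecture 1.3]{RT}. The almost simple case is known when the socle is ${\rm L}_2(q)$ \cite{BH,CD} and when $H$ is soluble \cite{BH}. Further results, including recent work on the other groups of Lie rank one, are surveyed in \cite{RT}.

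The usual way to verify the conjecture is to show, by estimating fixed point ratios, that more than half of all pairs of points are bases. However, Burness, Guralnick and Saxl \cite{BGS} observed that if a simple algebraic group in odd characteristic acts on the cosets of the centralizer of an involution inverting a maximal torus, then bases of size two exist but a generic pair is not a base. The Saxl graphs of the corresponding finite groups can be very sparse, and then this method cannot succeed. These are the actions we study. As we will see, they account for all the base-two groups of the following kind over large fields of odd order.

\begin{def-non}
Let $G \leqs {\rm Sym}(\O)$ be an almost simple primitive classical group over $\F_q$, with $q$ odd and natural module $V$. The action is a \emph{subspace action} if $\O$ is an orbit of one of the following:
\begin{itemize}
\item[(i)] totally singular subspaces (arbitrary subspaces in the linear case);
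\item[(ii)] nondegenerate subspaces $U$ such that $U$ is not similar to $U^{\perp}$;
\item[(iii)] in the linear case, incident or complementary pairs of subspaces of different dimensions.
\end{itemize}
In (ii) we always assume $\dim U \leqs \dim U^{\perp}$.
\end{def-non}

Throughout, $G_0$ is the socle of $G$ and $\I$ is the group of inner-diagonal automorphisms of $G_0$.

\begin{theorem}\label{t:main}
For each $n$ there is a constant $q_0(n)$ with the following property. Let $G$ be an almost simple primitive classical group of dimension $n$ over $\F_q$ in a subspace action, where $q \geqs q_0(n)$ is odd. Then $b(G)=2$ if and only if $\O$ is an orbit of nondegenerate $m$-spaces $U$ and one of the following holds:
\begin{itemize}
\item[{\rm (i)}] $G_0 = \O_{2m+1}(q)$, and either $\I \not\leqs G$, or $G = \I$ and the member of $\{U,U^{\perp}\}$ of even dimension has plus type.
\item[{\rm (ii)}] $G_0 = {\rm P\O}_{2m}^{-}(q)$ with $m$ even, and either $\I \not\leqs G$ or $G = \I$.
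\end{itemize}
In every such case, any two vertices of $\Sigma(G)$ have a common neighbour.
\end{theorem}

\begin{remk}\label{r:300}
The dependence on $n$ is needed only for the groups in (ii) with $G \not\leqs \I$. For all other groups, the theorem holds for every odd $q>300$.
\end{remk}

For subgroups of $\I$ we have a better bound on $q$, and we can also treat some actions on decompositions of $V$.

\begin{theorem}\label{t:inner}
Let $G$ be a primitive group with $G_0 \leqs G \leqs \I$, where $(G_0,H)$ is as in Table \ref{tab} and $q \geqs 13$ is odd. Then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbour.
\end{theorem}

\begin{table}[h]
$$\begin{array}{lll} \hline
G_0 & \mbox{Type of $H$} & \mbox{Conditions} \\ \hline
{\rm PSp}_{2m}(q) & {\rm GL}_m(q).2 & m \geqs 2 \\
\O_{2m+1}(q) & O_m(q) \perp O_{m+1}(q) & \mbox{$m \geqs 3$, even-dimensional summand of plus type} \\
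{\rm P\O}_{2m}^{+}(q) & O_m^{+}(q) \wr S_2 & \mbox{$m \geqs 4$ even} \\
{\rm P\O}_{2m}^{-}(q) & O_m^{+}(q) \perp O_m^{-}(q) & \mbox{$m \geqs 4$ even} \\
{\rm P\O}_{2m}^{\pm}(q) & O_m(q) \wr S_2,\; O_m(q)^2 & \mbox{$m \geqs 5$ odd} \\ \hline
\end{array}$$
\caption{The actions in Theorem \ref{t:inner}}\label{tab}
\end{table}

The next corollary shows how sparse these graphs can be. It is the higher rank analogue of the fact that the Saxl graph of ${\rm PGL}_2(q)$ on pairs of projective points is a Johnson graph (see \cite{BG}).

\begin{corol}\label{c:main}
Let $G = {\rm SO}_{2m+1}(q)$, with $H$ as in Table \ref{tab} and $q \geqs 13$ odd. Then $\Sigma(G)$ is an arc-transitive graph of diameter $2$ whose valency is less than $5q^{-m}|\O|$.
\end{corol}

We now outline the proofs. The points of $\O$ correspond to involutions in ${\rm GL}(V)$, and two of them form a base for $\I$ if their product is a regular unipotent element. This way of producing a base is taken from \cite{BGS}. Given two involutions $a$ and $b$, we must therefore find a third involution $c$ such that $ca$ and $cb$ are both regular unipotent. Roughly speaking, we construct a basis of $V$ in which $a$ is upper triangular and $b$ is lower triangular, with the same diagonal $c$ and with nonzero entries next to the diagonal. The basis is built one hyperbolic pair at a time, in the spirit of the factorization theorems of Sourour \cite{Sou} and Ellers and Gordeev \cite{EG}. This is done in Sections \ref{s:orth} and \ref{s:symp}. In Section \ref{s:sub} we pass to the ambient algebraic group to eliminate the other subspace actions, and we use a probabilistic argument for the remaining groups in Theorem \ref{t:main}(ii).

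\begin{remk}
We do not settle the almost simple case of the conjecture in full. In particular, our arguments say nothing about characteristic $2$, about small fields, or about linear and unitary groups with orthogonal point stabilizers.
\end{remk}

Our notation for classical groups and their subgroups follows \cite{KL}, and an orthogonal socle has dimension at least $7$. Throughout, $q$ is a power of an odd prime $p$, linear maps act on the left, and $J_k$ is a unipotent Jordan block of size $k$.

\section{Preliminaries}\label{s:prel}

Let $V$ be an $n$-dimensional space over $\F_q$ with a nondegenerate bilinear form $(\,,\,)$. Set $\kappa=1$ if the form is symmetric and $\kappa=-1$ if it is alternating. By an \emph{involution of $V$} we mean a linear map $a$ with $a^2=1$ and $(av,w) = \kappa(v,aw)$ for all $v,w \in V$. Its eigenspaces $V_a^{+}$ and $V_a^{-}$ are perpendicular and nondegenerate if $\kappa=1$, and are complementary maximal totally isotropic subspaces if $\kappa=-1$. Put $\delta(a) = \dim V_a^+ - \dim V_a^-$.

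The group $\I$ consists of the similarities of $V$ modulo scalars, except that for $\kappa=1$ and $n$ even we take only the \emph{proper} similarities. These are the similarities of determinant $\mu^{n/2}$, where $\mu$ is the multiplier.

Let $u$ be an isometry of $V$. We say that $u$ has \emph{type I} if it is regular unipotent. This means that its Jordan form is $[J_{n-1},J_1]$ if $\kappa=1$ and $n \geqs 4$ is even, and $[J_n]$ otherwise. For $\kappa=1$ and $n$ odd, we say that $u$ has \emph{type II} if it preserves a decomposition $V = V_1 \perp V_2$ such that
\begin{itemize}
\item[(a)] $u$ acts on $V_1$ as $J_{n-2}$;
\item[(b)] the Gram determinant of $V_2$ is a nonsquare; and
\item[(c)] $u$ acts on $V_2$ with determinant $1$ and trace $\tau \ne \pm 2$, where $\F_p(\tau) = \F_q$.
\end{itemize}
In either case we attach a $1$-space $\ell(u)$ to $u$: it is $C_V(u)$ if $\dim C_V(u)=1$, and $C_V(u) \cap [V,u]$ otherwise. Recall that $C_V(u) = [V,u]^{\perp}$.

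If $a$ and $c$ are involutions of $V$, then $u=ca$ is an isometry inverted by both. If $u$ is unipotent, then $u=s^2$ for some $s \in \la u \ra$ and
\begin{equation}\label{e:conj}
c = sas^{-1}.
\end{equation}

\begin{lem}\label{l:base}
Let $a,c$ be involutions of $V$ with $\delta(a) \in \{0,1\}$, and set $u=ca$. Let $g$ be a semilinear similarity such that $g^{-1}ag = \pm a$ and $g^{-1}cg = \pm c$.
\begin{itemize}
\item[{\rm (i)}] If $u$ has type I and $g$ represents an element of $\I$, then $g$ is a scalar.
\item[{\rm (ii)}] If $u$ has type II, then $g$ is a scalar or represents an element of $\I \setminus G_0$.
\end{itemize}
\end{lem}

\begin{proof}
We begin with an observation. Suppose a similarity $h$ commutes with $a$ and is a polynomial $f(u)$. Then $h = aha = f(u^{-1})$, which is the adjoint of $h$, so $h^2$ is a scalar. If $u$ is unipotent then $h$ is a scalar, since $p$ is odd. The same is true if the space has dimension $2$ and $u \ne u^{-1}$, since we may then take $f$ to be linear.

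Consider (i). Since $u$ is unipotent, $g$ commutes with $u$. Both $g$ and $a$ preserve $\ell(u)$, so $g^{-1}ag$ and $a$ agree on $\ell(u)$ and thus $g$ commutes with $a$. If $u=J_n$ then $g$ is a polynomial in $u$ and we are done.

Suppose $u = [J_{n-1},J_1]$. As $a$ anticommutes with $u-u^{-1}$, it acts with alternating signs on the $n-2$ composition factors of $u$ on $[V,u]$. Since $\delta(a)=0$, it has trace $0$ on $V/[V,u]$ and hence on the dual space $C_V(u)$. Now $\ell(u)$ is the radical of $C_V(u)$, so the other eigenspace $\la e \ra$ of $a$ on $C_V(u)$ is nondegenerate. It is preserved by $g$, and $u$ acts as $J_{n-1}$ on $e^{\perp}$. Therefore $g$ is a scalar $\lambda$ on $e^{\perp}$ and $ge = \pm \lambda e$. The sign is $+$ because $g$ is proper.

In (ii), $n$ is odd and so $g$ commutes with $a$ and $c$. The trace of $u$ generates $\F_q$, so $g$ is linear, and after rescaling $g \in {\rm SO}(V)$. By the opening observation, $g$ is a scalar on each $V_i$. Hence $g=1$ or $g = 1 \perp (-1)$. In the latter case the spinor norm of $g$ is the Gram determinant of $V_2$, so $g \notin \O(V)$.
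\end{proof}

Next we describe the inductive step. Let $a,b$ be involutions of $V$, and let $x \in V_a^{+}$ and $y \in V_b^{\kappa}$ be isotropic vectors with $(x,y)=1$. Set $W = \la x,y \ra^{\perp}$ and let $\pi:V \to W$ be the orthogonal projection. Since $W$ is isometric to both $x^{\perp}/\la x \ra$ and $y^{\perp}/\la y \ra$, the maps
$$a' = \pi a|_W, \quad b' = \pi b|_W$$
are involutions of $W$. For $w \in x^{\perp}$ and $z \in y^{\perp}$ we have $\pi w = w - (w,y)x$ and
\begin{equation}\label{e:D}
(\pi w,\pi z) = D_{w,z}(x,y), \quad \mbox{where } D_{w,z}(x,y) = (w,z)(x,y) - (w,y)(x,z).
\end{equation}

\begin{lem}\label{l:step}
Let $c'$ be an involution of $W$ such that $c'a'$ and $c'b'$ both have type I, or both have type II. Suppose that $\ell(c'a') = \la \pi w \ra$ and $\ell(c'b') = \la \pi z \ra$, where
$$w \in V_a^{-} \cap x^{\perp},\quad z \in V_b^{-\kappa} \cap y^{\perp},\quad (w,y) \ne 0,\quad (x,z) \ne 0.$$
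Extend $c'$ to an involution $c$ of $V$ by setting $cx=x$ and $cy = \kappa y$. Then $ca$ and $cb$ have the same type as $c'a'$, with $\ell(ca) = \la x \ra$ and $\ell(cb) = \la y \ra$.
\end{lem}

\begin{proof}
By symmetry it suffices to consider $u=ca$. This element fixes $x$, acts trivially on $V/x^{\perp}$, and induces $u'=c'a'$ on $x^{\perp}/\la x \ra$. Put $x' = \pi w$. Then $ax' = -x'-2(w,y)x$ and $cx' = a'x' = -x'$, so
$$(u-1)x' = -2(w,y)x \ne 0.$$
Thus $x \in [V,u]$ and $C_V(u) \subseteq x^{\perp}$. Moreover, $C_V(u)/\la x \ra$ is the kernel of the nonzero map $u-1:C_W(u') \to \la x \ra$, so $\dim C_V(u) = \dim C_W(u')$.

This gives the result if $u' = J_{n-2}$. It also deals with type II, since the perpendicular space of the generalized $1$-eigenspace of $u$ lies in $x^{\perp}$ and maps isometrically onto the corresponding $2$-space for $u'$. Finally, suppose $u' = [J_{n-3},J_1]$, so $n \geqs 6$ is even. Then $u$ has two Jordan blocks, and $(u-1)^{n-3} \ne 0$ because $x'$ is in the image of $(u'-1)^{n-4}$. In an orthogonal group, blocks of even size have even multiplicity. This excludes $[J_{n-2},J_2]$, so $u = [J_{n-1},J_1]$.
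\end{proof}

\section{Orthogonal groups}\label{s:orth}

In this section $\kappa=1$. We call $(a,b)$ an \emph{admissible pair} if $a$ and $b$ are $O(V)$-conjugate involutions of $V$ with $a \ne \pm b$ and $\delta(a) \in \{0,1,2\}$. We say that $a$ is \emph{split} if either both eigenspaces have odd dimension, or the smallest eigenspace of even dimension has plus type. Here we take $V_a^{+}$ if the two dimensions are equal.

Let $X<V_a^+$ and $Y<V_b^+$ be proper subspaces. A \emph{solution of type I} (respectively, \emph{II}) for $(a,b,X,Y)$ is an $O(V)$-conjugate $c$ of $a$ such that $ca$ and $cb$ have type I (respectively, II) and
$$\ell(ca) \subseteq V_a^+,\quad \ell(ca) \not\subseteq X,\quad \ell(cb) \subseteq V_b^+,\quad \ell(cb) \not\subseteq Y.$$
For type I, the conjugacy of $a$ and $c$ is automatic by \eqref{e:conj}.

\begin{prop}\label{p:orth}
Let $(a,b)$ be an admissible pair, and let $X<V_a^+$ and $Y<V_b^+$ be proper subspaces.
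\begin{itemize}
\item[{\rm (i)}] If $q \geqs 13$, $\dim V_a^+ \geqs 3$ and $a$ is split, then there is a solution of type I.
\item[{\rm (ii)}] If $q>300$ and $n \geqs 3$ is odd, then there is a solution of type II.
\end{itemize}
\end{prop}

The following lemma will provide the vectors $x$ and $y$ needed in the induction.

\begin{lem}\label{l:avoid}
Let $q \geqs 13$ and let $A,B$ be nondegenerate orthogonal spaces of dimension at least $3$. Consider a collection of nonzero forms, each of which is linear on $A$, linear on $B$, or bilinear on $A \times B$. If at most six involve $A$ and at most six involve $B$, then there are singular vectors $x \in A$ and $y \in B$ at which none of the forms vanishes.
\end{lem}

\begin{proof}
Write $A = \la e,f \ra \perp A_0$ with $e,f$ a hyperbolic pair. For $t \in A_0$ the vector $e+t-\frac{1}{2}(t,t)f$ is singular, and a nonzero linear form evaluated at it is a nonzero polynomial in $t$ of degree at most $2$. Since $q>12$, the singular vectors of $A$ are therefore not covered by six hyperplanes, and likewise for $B$. Now choose $x$ so that every form remains nonzero as a function of $y$, and then choose $y$.
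\end{proof}

\subsection{Small dimensions}

\begin{lem}\label{l:plane}
Let $n \in \{3,4\}$. Suppose $V_a^+$ and $V_b^+$ are planes with bases of singular vectors $x_1,x_2$ and $y_1,y_2$, where $(x_i,y_j) \ne 0$ for $(i,j) \ne (2,2)$. Let $c$ be the involution with $V_c^+ = \la x_1,y_1 \ra$. Then $ca$ and $cb$ have type I, with $\ell(ca) = \la x_1 \ra$ and $\ell(cb) = \la y_1 \ra$.
\end{lem}

\begin{proof}
Both $a$ and $c$ fix $x_1$ and act as $-1$ on $x_1^{\perp}/\la x_1 \ra$, so $ca$ is unipotent. The Gram determinant of $x_1,x_2,y_1$ is $2(x_1,x_2)(x_1,y_1)(x_2,y_1) \ne 0$, so $T = V_a^+ + V_c^+$ is a nondegenerate $3$-space. Now $ca$ is trivial on $T^{\perp}$ and its fixed space on $T$ is $V_a^+ \cap V_c^+ = \la x_1 \ra$. The same argument applies to $cb$.
\end{proof}

\begin{lem}\label{l:refl}
Proposition \ref{p:orth} holds if $\dim V_a^-=1$.
\end{lem}

\begin{proof}
Here $a$ and $b$ are the reflections in independent vectors $w$ and $z$, and we may assume $(w,w)=(z,z)=\nu$. Changing the sign of $z$ if necessary, we may also assume $k = (w,z)/\nu \ne 1$. Then $w-z$ is nonsingular and the reflection $r$ in $w-z$ satisfies $b=rar$. We will take $c$ to be the reflection in a vector $v \in P = (w-z)^{\perp}$ with $(v,v)=\nu$. Then $c$ is conjugate to $a$ and $cb = r(ca)r$.

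In (i) we have $n=4$. By Lemma \ref{l:avoid}, there is a singular $x \in V_a^+$ with $x \notin X \cup rY$ and $(x,z) \ne 0$. Set $v = w+sx$, where $s = \nu(1-k)/(x,z) \ne 0$, so $v \in P$. Let $T$ be spanned by $w$ and a hyperbolic plane of $V_a^+$ containing $x$. Then $ca$ is trivial on $T^{\perp}$, and it is unipotent on $T$ with fixed space $\la x \ra$. So $c$ is a solution of type I.

In (ii) we have $n=3$. For $v \in P$ with $(v,v)=\nu$, put $s(v) = (v,w)/\nu$. Call $s \in \F_q$ \emph{good} if it is a value of this function, $1-s^2$ is a nonsquare and $\F_p(s^2)=\F_q$. If $s=s(v)$ is good, then $\la v,w \ra$ has Gram determinant $\nu^2(1-s^2)$ and $ca$ acts on it with trace $4s^2-2 \ne \pm 2$. So $ca$ has type II and $\ell(ca) = \la v,w \ra^{\perp} \subseteq V_a^+$. Since $w \notin P$, this $1$-space determines $v$ up to sign. The conditions involving $X$ and $Y$ thus exclude at most four vectors, and it suffices to find five good elements.

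Let $\chi$ be the quadratic character of $\F_q$. If $k \ne -1$, write $P = \la w+z \ra \perp \la e \ra$ and $v = s(1+k)^{-1}(w+z)+\beta e$. The condition $(v,v)=\nu$ becomes
$$\beta^2(e,e) = \nu(1-\lambda s^2), \quad \lambda = 2/(1+k) \notin \{0,1\}.$$
So for a certain sign $\varepsilon$, every $s$ with $\chi(1-\lambda s^2)=\varepsilon$ is a value. If $k=-1$ then $w+z$ is a nonzero singular vector of $P$ and $s(v) = (v,w+z)/2\nu$, so every nonzero $s$ is a value. In this case we choose $\lambda \notin \{0,1\}$ and $\varepsilon$ arbitrarily.

The sum of $\chi$ over the values of a separable polynomial has absolute value at most $1$ in degree $2$, and at most $3\sqrt{q}$ in degree $4$ (see \cite[Theorems 5.48 and 5.41]{LN}). Hence
$$\sum_{s \in \F_q}\left(1-\chi(1-s^2)\right)\left(1+\varepsilon\chi(1-\lambda s^2)\right) \geqs q-2-3\sqrt{q}.$$
The roots of the two quadratics contribute at most $8$ to this sum, and at most $3\sqrt{q}$ elements have their square in a proper subfield. So there are at least $(q-10-3\sqrt{q})/4 - 3\sqrt{q}$ good elements, and this exceeds $4$ when $q>300$.
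\end{proof}

\subsection{Proof of Proposition \ref{p:orth}}

We use induction on $n$. Write $A^{\pm} = V_a^{\pm}$, $B^{\pm} = V_b^{\pm}$ and $\delta = \delta(a)$. By Lemma \ref{l:refl} we may assume $\dim A^- \geqs 2$, so $\dim A^+ \geqs 3$ in both parts. We will choose singular vectors $x \in A^+$ and $y \in B^+$ by Lemma \ref{l:avoid}, and then rescale so that $(x,y)=1$. We always require
\begin{equation}\label{e:c1}
x \notin X, \quad y \notin Y, \quad (x,y) \ne 0.
\end{equation}
The form $(x,y)$ is nonzero on $A^+ \times B^+$ because $\delta \geqs 0$ and $a \ne -b$.

In the notation of Section \ref{s:prel}, the involution $-a'$ has $1$-eigenspace $\pi A^-$, which is isometric to $A^-$. Its $(-1)$-eigenspace is $A^+ \cap W$, which is isometric to $(A^+ \cap x^{\perp})/\la x \ra$. Similar statements hold for $-b'$. So $-a'$ and $-b'$ are conjugate, $\delta(-a') = 2-\delta$, and $-a'$ is split if $a$ is split.

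We will also use the following fact about the form $D_{w,z}$ in \eqref{e:D}, where $w \in A^-$ and $z \in B^-$.
\begin{itemize}
\item[($*$)] \emph{If $\delta \geqs 1$ and $D_{w,z}$ vanishes on $A^+ \times B^+$, then $(w,z)=0$, and $w \in B^-$ or $z \in A^-$.}
\end{itemize}
Indeed, if $(w,z) \ne 0$ then $B^- \not\subseteq A^+$, so the form $(x,y)$ has rank $\dim A^+ - \dim (A^+ \cap B^-) \geqs \delta+1 \geqs 2$, whereas $(w,y)(x,z)$ has rank at most $1$. If $(w,z)=0$ then $D_{w,z} = -(w,y)(x,z)$, and ($*$) follows.

\medskip

\noindent \emph{Case 1. Part (i) with $\dim A^-=2$.} Here $\delta \geqs 1$, and $A^- \ne B^-$ are hyperbolic planes. Choose bases of singular vectors $w_1,w_2$ and $z_1,z_2$ for them, with $w_1 \notin B^-$ and $z_1 \notin A^-$. If $D_{w_i,z_j}$ vanishes, then ($*$) gives $\la w_i \ra = \la z_j \ra$ and thus $i=j=2$. So in addition to \eqref{e:c1} we may require
$$(w_1,y) \ne 0, \quad (x,z_1) \ne 0, \quad D_{w_i,z_j}(x,y) \ne 0 \;\mbox{ for } (i,j) \ne (2,2),$$
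which makes six conditions involving each of $x$ and $y$. By \eqref{e:D}, Lemma \ref{l:plane} applies to $-a'$ and $-b'$, with the bases $\pi w_i$ and $\pi z_j$. Denote the resulting involution of $W$ by $-c'$. Then Lemma \ref{l:step} gives the required solution.

\medskip

\noindent \emph{Case 2. The remaining cases.} Let $E = A^+ \cap B^+$ and let $d \geqs 1$ be its codimension in $A^+$. In addition to \eqref{e:c1}, we require $x,y \notin E$. This ensures that
$$X' = \pi(A^- \cap y^{\perp}), \quad Y' = \pi(B^- \cap x^{\perp})$$
are proper subspaces of $\pi A^-$ and $\pi B^-$.

If $a'=b'$ then $A^+ \cap W = B^+ \cap W$ lies in $E$ and has codimension $2$ in $A^+$. This is impossible if $d \geqs 3$. If $d=2$, we exclude it by requiring $(x,e) \ne 0$ for a fixed nonzero $e \in E$. If $d=1$, we fix independent vectors $e_1,e_2 \in E$ and require
$$(x,e_1)(y,e_2)-(x,e_2)(y,e_1) \ne 0,$$
so that $E \cap W$ has codimension $3$ in $A^+$. These forms are nonzero since $A^+$ and $B^+$ are nondegenerate.

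Next, $a'=-b'$ is possible only if $\delta=2$. In this case some $D_{w,z}$ is nonzero, for otherwise ($*$) would imply that the nondegenerate spaces $A^-$ and $B^-$ are perpendicular and meet nontrivially. We require $D_{w,z}(x,y) \ne 0$. Then $\pi A^-$ and $\pi B^-$ are not perpendicular, so $a' \ne -b'$.

At most five conditions involve each of $x$ and $y$, so they can all be met. Now $(-a',-b')$ is admissible, and in part (i) we have $\dim \pi A^- \geqs 3$. By induction, there is a solution $-c'$ for $(-a',-b',X',Y')$. Let $c$ be the involution given by Lemma \ref{l:step}. Its $(-1)$-eigenspace is isometric to $A^-$, so $c$ is conjugate to $a$ by Witt's lemma. Hence $c$ is a solution for $(a,b,X,Y)$. \qed

\section{Symplectic groups}\label{s:symp}

Now assume $\kappa=-1$ and $n=2m$. Given involutions $a,b$ of $V$, write
$$L_1 = V_a^+, \quad L_2 = V_a^-, \quad M_1 = V_b^-, \quad M_2 = V_b^+.$$

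\begin{prop}\label{p:symp}
Suppose $q \geqs 9$, $L_1 \ne M_1$, $L_1 \ne M_2$ and $L_2 \ne M_1$. Let $X<L_1$ and $Y<M_1$ be proper subspaces. Then there is an involution $c$ of $V$ such that $ca$ and $cb$ have type I, with $\ell(ca)$ and $\ell(cb)$ spanned by vectors in $L_1 \setminus X$ and $M_1 \setminus Y$, respectively.
\end{prop}

\begin{proof}
If $m=1$, take $V_c^+=L_1$ and $V_c^- = M_1$. Now assume $m \geqs 2$. For $x \in L_1$ and $y \in M_1$ with $(x,y)=1$, the four subspaces attached to $-a'$ and $-b'$ are
$$L_1' = \pi(L_2 \cap x^{\perp}), \quad L_2' = L_1 \cap y^{\perp}, \quad M_1' = \pi(M_2 \cap y^{\perp}), \quad M_2' = M_1 \cap x^{\perp}.$$
Suppose that $x$ and $y$ satisfy the following conditions, which are unaffected by rescaling:
\begin{itemize}
\item[(a)] $x \notin X$, $y \notin Y$ and $(x,y) \ne 0$;
\item[(b)] $y \notin L_2+\la x \ra$ and $x \notin M_2 + \la y \ra$;
\item[(c)] $(w,z) \ne 0$ for some $w \in L_2 \cap x^{\perp}$ and $z \in M_1 \cap x^{\perp}$;
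\item[(d)] $(w,z) \ne 0$ for some $w \in L_1 \cap y^{\perp}$ and $z \in M_2 \cap y^{\perp}$;
\item[(e)] $D_{w,z}(x,y) \ne 0$ for some $w \in L_2 \cap x^{\perp}$ and $z \in M_2 \cap y^{\perp}$.
\end{itemize}
Then (c), (d) and (e) give $L_1' \ne M_2'$, $L_2' \ne M_1'$ and $L_1' \ne M_1'$. By (b), $X' = L_2 \cap W$ and $Y' = M_2 \cap W$ are proper subspaces of $L_1'$ and $M_1'$. So induction provides an involution $-c'$ for $(-a',-b',X',Y')$, and Lemma \ref{l:step} completes the proof.

To find $x$ and $y$, we show that each condition is implied by the nonvanishing of a nonzero polynomial on $L_1 \times M_1$, of respective bidegrees
$$(2,2),\quad (2,2),\quad (2,0),\quad (0,2),\quad (2,2).$$
The product has degree $8<q$ in each of $x$ and $y$, so it does not vanish everywhere.

The claim for (a) holds since $L_1 \ne M_1$. For (b), the bilinear map $x \wedge y$ with values in $\Lambda^2(V/L_2)$ is nonzero, because $L_1$ maps onto $V/L_2$ and $M_1$ has nonzero image. The same is true for $\Lambda^2(V/M_2)$.

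For the other conditions, suppose $L$ is a subspace, $w_0 \in L \cap x_0^{\perp}$, and $w^* \in L$ satisfies $(x_0,w^*)=1$. Then $(x,w^*)w_0-(x,w_0)w^*$ is linear in $x$, lies in $L \cap x^{\perp}$, and equals $w_0$ at $x=x_0$. It is therefore enough to satisfy (c) for one $x \in L_1 \setminus M_1$, (d) for one $y \in M_1 \setminus L_1$, and (e) for one pair $x,y$.

Condition (c) asks for $z \in M_1 \cap x^{\perp}$ with $z \notin L_2+\la x \ra$. If $L_1 \cap M_1 \ne 0$, take a nonzero $z$ in this intersection and any $x \in L_1 \setminus M_1$. Otherwise, write $z=z_1+z_2$ with $z_i \in L_i$. The form $(z,z') \mapsto (z_1,z_2')$ on $M_1$ is symmetric. It is nonzero because $M_1$ projects onto $L_2$ and $M_1 \ne L_2$. So there is $z \in M_1$ with $(z_1,z) \ne 0$, and then any nonzero $x \in L_1 \cap z^{\perp}$ is independent of $z_1$, as required. Condition (d) is symmetrical.

Finally, $D_{w,z}(x,y)$ is the natural inner product of $x \wedge w$ and $y \wedge z$ in the nondegenerate space $\Lambda^2V$, which has dimension $2m^2-m$. The vectors $x \wedge w$ with $x \in L_1$ and $w \in L_2 \cap x^{\perp}$ span a subspace $S$ of dimension $m^2-1$, since nilpotent matrices of rank one span the matrices of trace zero. Similarly, the vectors $y \wedge z$ span a subspace $S'$ of dimension $m^2-1$. If $m \geqs 3$ then $\dim S+\dim S'>2m^2-m$. If $m=2$, then $S$ and $S'$ are $3$-spaces in the kernel of the contraction $\Lambda^2V \to \F_q$, which is a nondegenerate $5$-space. In both cases $S$ and $S'$ are not perpendicular, which gives (e).
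\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inner}]
In each case we may identify $\O$ with a $G_0$-orbit of pairs $\{\pm a\}$, where $a$ is an involution of $V$ with $\delta(a) \in \{0,1\}$, and $a$ is split if $\kappa=1$. Let $\{\pm a\}$ and $\{\pm b\}$ be distinct points. If $\kappa=1$, we choose $b$ conjugate to $a$ and apply Proposition \ref{p:orth}(i). If $\kappa=-1$, then $a$ and $b$ share at most one eigenspace. We choose the signs so that any shared eigenspace is $L_2=M_2$, and apply Proposition \ref{p:symp}. In both cases we obtain an involution $c$ such that $ca$ and $cb$ have type I. By \eqref{e:conj} we have $\{\pm c\} \in \O$, and by Lemma \ref{l:base}(i) this point forms a base with each of the given points.
\end{proof}

\section{Subspace actions}\label{s:sub}

We first reduce Theorem \ref{t:main} to two families. The passage from a positive-dimensional stabilizer to a lower bound on $b(G)$ is as in \cite[Proposition 2.7]{BGS}.

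\begin{prop}\label{p:red}
Let $G$ be a classical group in a subspace action, with $q \geqs 7$ odd and $b(G)=2$. Then $\O$ is an orbit of nondegenerate $m$-spaces, and either $G_0 = \O_{2m+1}(q)$, or $G_0 = {\rm P\O}_{2m}^-(q)$ with $m$ even.
\end{prop}

\begin{proof}
Let $\bar{G}$ be the ambient adjoint algebraic group, of rank $r$, and let $K$ be the identity component of the stabilizer in $\bar{G}$ of a point of $\O$. If $K$ is parabolic, then any two conjugates of $K$ contain a common maximal torus, and we set $d=r$.

Otherwise $K = C_{\bar{G}}(a)^0$, where $a$ acts as $\pm 1$ on complementary subspaces of dimensions $k \leqs n-k$. A torus $A$ of maximal dimension inverted by $a$ has dimension $k/2$ in the symplectic case and $k$ otherwise. Set $d = r-\dim A$. By the structure theory of involutions (see \cite{Rich}), $KAK$ is dense in $\bar{G}$ and $C_K(A)$ contains a torus of dimension $d$. Upper semicontinuity now gives $\dim (K \cap K^g) \geqs d$ for all $g \in \bar{G}$.

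A connected algebraic group of dimension $e$ over $\F_q$ has at least $(q-1)^e$ rational points. If $d=1$ then $|\I:G_0| \leqs 4<q-1$, and in general $|\I:G_0| \leqs q+1<(q-1)^2$. So every two-point stabilizer in $G_0$ is nontrivial unless $d=0$. This forces $G_0$ to be orthogonal and $k = \lfloor n/2 \rfloor$. If $n=2k$, then $U$ and $U^{\perp}$ are similar unless $k$ is even and $V$ has minus type.
\end{proof}

For the rest of the paper, $G$ belongs to one of the two families in Proposition \ref{p:red}, so $|\I:G_0|=2$. We identify $\O$ with an $O(V)$-class of involutions $a$ of $V$. Here $\delta(a)=1$ if $n$ is odd, while $\delta(a)=0$ and $V_a^+$ has plus type if $n$ is even. This class is a single $G_0$-orbit, because $a$ is centralized by reflections of both spinor norms.

\subsection{Groups containing $\I$}

\begin{lem}\label{l:unique}
Suppose $\I \leqs G$ and $b(G)=2$. Then $G = \I$, the involutions in $\O$ are split, and $G$ is transitive on its ordered bases of size two.
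\end{lem}

\begin{proof}
Let $(a,c)$ be a base for $\I$, and set $u = ca \in {\rm SO}(V)$, $t=u+u^{-1}$ and $N=u-u^{-1}$. Then $t$ is self-adjoint and commutes with $a$ and $c$, while $N$ is skew-adjoint and anticommutes with them. Call a subspace a \emph{summand} if it is nonzero, nondegenerate and invariant under $a$ and $c$. No proper summand $U$ has even dimension, since otherwise $-1_U \perp 1_{U^{\perp}}$ would give a nontrivial element of $\I$ fixing $a$ and $c$.

We claim that $u$ is unipotent. The primary components of $t$ are summands, and they have even dimension except possibly for the eigenvalue $2$. So if the claim fails, then $n$ is even and $R = \F_q[t]$ is a local ring in which $t-2$ is a unit. Suppose its residue field has even degree over $\F_q$. Then $R$ contains an element $j$ whose square is a nonsquare $\mu \in \F_q$. This is a similarity of determinant $(-\mu)^m = \mu^m$ centralizing $a$ and $c$, a contradiction. So the degree is odd. If $t+2$ is a unit, then $N^2 = t^2-4 = \mu h^2$ for some $\mu \in \F_q$ and $h \in R$, and $Nh^{-1}$ is a similarity interchanging $V_a^+$ and $V_a^-$. If not, then $-u$ is unipotent and $-c$ is conjugate to $a$ by \eqref{e:conj}. Both are impossible, since the two eigenspaces have different types. This proves the claim. In particular, $N$ is nilpotent and $u$ is a polynomial in $N$.

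Let $k$ be minimal with $N^k=0$, and consider the nonzero form $\beta(v,v') = (v,N^{k-1}v')$. If $k$ is odd, then $\beta$ is symmetric and the eigenspaces of $a$ are $\beta$-perpendicular. So some eigenvector $v$ of $a$ has $\beta(v,v) \ne 0$, and the vectors $N^iv$ span a summand of dimension $k$. If $k$ is even, then $\beta$ is alternating. In this case two eigenvectors with $\beta(v,v') \ne 0$ generate a summand of dimension $2k$, which has plus type because its image under $N^{k/2}$ is totally singular.

Repeating this on the perpendicular space, we decompose $V$ into summands of these two kinds. One of the second kind would have to equal $V$, which is not of plus type. So they all have odd dimension, and there are at most two. Thus $u=J_n$ if $n$ is odd.

If $n$ is even, there are two summands, of dimensions $k \geqs l$ and generated by eigenvectors $v$ and $v'$. Their eigenvalues are opposite since $\delta(a)=0$. Suppose $l \geqs 3$, and let $\phi$ be the map commuting with $N$ such that $\phi v=0$ and $\phi v' = N^{k-2}v$. Then $Z = \phi-\phi^*$ is nonzero and skew-adjoint, and it commutes with $a$ and $N$. It is nilpotent, as its image lies in $NV$. So $(1+Z)(1-Z)^{-1}$ is a nontrivial unipotent isometry centralizing $a$ and $c$, a contradiction. Hence $l=1$.

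In both cases, we may replace $v$ by $f(N^2)v$ for a suitable polynomial $f$ so that $(v,N^iv)=0$ for $i<k-1$. By inspecting the basis formed by the $N^iv$ (and $v'$), we see that $v \in V_a^+$ and that $a$ is split. The matrices of $a$ and $c$ in this basis do not depend on the base $(a,c)$. The Gram matrix is determined by $(v,N^{k-1}v)$ and, for $n$ even, by $(v',v')$. In the latter case, the product of these two scalars is determined modulo squares by $V$. So any two ordered bases for $\I$ are equivalent under a similarity, which for $n$ even can be made proper by composing with the reflection in $v'$.

Thus $\I$ is transitive on its ordered bases of size two. These include a regular orbit of $G$, so $G = \I$.
\end{proof}

\subsection{$G_0 = \O_{2m+1}(q)$}

\begin{lem}\label{l:odd}
If $G_0 = \O_{2m+1}(q)$, $\I \not\leqs G$ and $q>300$, then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbour.
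\end{lem}

\begin{proof}
Distinct points $a,b \in \O$ form an admissible pair, so Proposition \ref{p:orth}(ii) gives $c \in \O$ with $ca$ and $cb$ of type II. Since $G \cap \I = G_0$, Lemma \ref{l:base}(ii) shows that $\{a,c\}$ and $\{b,c\}$ are bases.
\end{proof}

\subsection{$G_0 = {\rm P\O}_{2m}^-(q)$}

\begin{lem}\label{l:minus}
If $G_0 = {\rm P\O}_{2m}^-(q)$, $\I \not\leqs G$ and $q$ is sufficiently large in terms of $m$, then $b(G)=2$ and any two vertices of $\Sigma(G)$ have a common neighbour.
\end{lem}

\begin{proof}
Let $\bar{V} = V \otimes \bar{\F}_q$ and let $\mathcal{X}$ be the variety of involutions $c$ of $\bar{V}$ with $\delta(c)=0$. This is an open subvariety of a Grassmannian, it is defined over $\F_q$, and ${\rm SO}(\bar{V})$ acts transitively on it. For $a \in \O$, let $f_a$ be the characteristic polynomial of $t = (ac+ca)/2$ on $\bar{V}_a^+$. Its coefficients are regular functions of $c \in \mathcal{X}$. Fix distinct points $a,b \in \O$. We claim that $f_af_b$ has Galois group $S_m \times S_m$ over $\bar{\F}_q(\mathcal{X})$.

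Take orthonormal bases of $\bar{V}_a^{\pm}$. If the $1$-eigenspace of $c$ is the graph of a matrix $M$, then $t$ acts on $\bar{V}_a^+$ as $2(1+M^TM)^{-1}-1$. Choose $M$ so that the symmetric matrix $M^TM$ is similar to $J_m$, making $t$ regular nilpotent. The map from $M$ to the symmetric matrix $t$ is smooth at this point, since $M$ is invertible. The differentials at $t$ of the coefficients of the characteristic polynomial span the functionals $S \mapsto {\rm tr}(t^iS)$ with $0 \leqs i<m$, and these are independent on symmetric matrices. So the coefficients of $f_a$ form part of a regular system of parameters at this point. Over the completed local ring, $f_a$ is therefore the generic polynomial of degree $m$. It follows that $f_a$ has Galois group $S_m$ and that its discriminant vanishes to order one along some divisor.

Let $\mathcal{D}_a$ be the union of the divisors along which this discriminant has odd order. It is a nonempty proper closed subset of $\mathcal{X}$, invariant under $K_a = {\rm SO}(\bar{V}_a^+) \times {\rm SO}(\bar{V}_a^-)$. Every nontrivial quotient of $S_m$ has a quotient of order $2$. So if the claim fails, the splitting fields of $f_a$ and $f_b$ share their quadratic subfield and $\mathcal{D}_a = \mathcal{D}_b$. Now $K_a$ is a maximal closed connected subgroup of ${\rm SO}(\bar{V})$, because it acts irreducibly on the quotient $\bar{V}_a^+ \otimes \bar{V}_a^-$ of the Lie algebras. Since $K_a \ne K_b$, the set $\mathcal{D}_a$ would be invariant under ${\rm SO}(\bar{V})$, contrary to transitivity. This proves the claim.

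Choose $c \in \mathcal{X}(\F_q)$ uniformly at random. We apply the Chebotarev density theorem, that is, the Lang--Weil estimate \cite{LW} for the twists of the Galois cover defined by $f_af_b$. It shows that $f_a$ and $f_b$ are both irreducible at $c$ with probability $m^{-2}+O(q^{-1/2})$. The implied constant depends only on $m$, which bounds the number and degrees of the equations involved. The trace coefficients of $f_a$ and $f_b$ are nonconstant functions of bounded degree, so one of them lies in a proper subfield with probability $O(q^{-1/2})$. Hence for large $q$ there is a $c$ at which both polynomials are irreducible and both traces generate $\F_q$. Replacing $c$ by $-c$ if necessary, we may assume $c \in \O$.

Let $g$ be a semilinear similarity representing an element of $G$ that fixes $a$ and $c$. By the condition on the trace, $g$ is linear. Since $t$ is irreducible on $V_a^+$, this space contains no eigenvector of $c$, so $V = V_a^+ \oplus cV_a^+$. Schur's lemma now shows that $g$ lies in the field $\F_q[t]$. Thus $g$ is self-adjoint and $g^2$ is its multiplier $\mu$. If $g$ is not a scalar, then $\mu$ is a nonsquare and $\det g = (-\mu)^m = \mu^m$. Then $g$ represents an element of $\I \setminus G_0$, contrary to $\I \not\leqs G$. So $\{a,c\}$ is a base, and likewise so is $\{b,c\}$.
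\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:main}}

By Proposition \ref{p:red} and Lemma \ref{l:unique}, a subspace action with $q \geqs 7$ and $b(G)=2$ is as in part (i) or (ii) of Theorem \ref{t:main}. Conversely, for these groups the equality $b(G)=2$ and the existence of common neighbours follow from Theorem \ref{t:inner} if $G=\I$, and from Lemmas \ref{l:odd} and \ref{l:minus} otherwise. This proves Theorem \ref{t:main}. The case $G = G_0$ in (ii) is also covered by Theorem \ref{t:inner}, which justifies Remark \ref{r:300}.

Finally, let $G$ be as in Corollary \ref{c:main}. By Theorem \ref{t:inner} and Lemma \ref{l:unique}, $\Sigma(G)$ is arc-transitive, has valency $|H|$ and has diameter at most $2$. Since $|H| \leqs 2q^{m^2}$ and $|G|>\frac{4}{5}q^{2m^2+m}$, we have $|H|/|\O| = |H|^2/|G|<5q^{-m}$. In particular $\Sigma(G)$ is not complete, so its diameter is $2$. \qed

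\end{document}
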